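# GLOBAL EQUATIONS FOR ANALYTIC SETS IN BANACH SPACES

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** Let $X$ be a separable complex Banach space with the bounded approximation property (e.g., $\ell_2$, $L_1[0,1]$, $C[0,1]$), $\Omega\subset X$ pseudoconvex open, and $A\subset\Omega$ a closed set given locally by finitely many holomorphic equations, with arbitrary singularities. We prove that $A$ is the zero set of a holomorphic map $\Omega\to\ell_2$ whose components generate the ideal of $A$ at every regular point. Consequently $A$ has a basis of pseudoconvex neighborhoods, and meromorphic functions on $A$ are quotients of functions holomorphic on $\Omega$. Finite codimension cannot be dropped: Hilbert space contains an analytic set that is not the common zero set of entire functions.

MSC 2020: 46G20 (32C25, 32K05, 32L10)

Key words: Banach analytic sets, Cartan's Theorem A, pseudoconvex domains, zero-cycles.

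## 1. INTRODUCTION.

By Cartan's Theorem A, every analytic subset of a pseudoconvex open set in $\mathbb C^n$ has global equations. We ask whether the same holds in a Banach space.

A subset $A$ of an open set $\Omega$ is *analytic* (Douady [D]) if near each point of $\Omega$ it is the zero set of a holomorphic map into a Banach space. It is *finitely defined* if these maps can be taken with values in finite dimensional spaces. A point $x\in A$ is *regular of codimension $p$* if near $x$ the set $A$ is the zero set of a submersion into $\mathbb C^p$.

The local theory of finitely defined sets goes back to Ramis [R]. The question of Cartan's theorems for analytic subsets of Banach spaces is raised by Lempert in [L3]. As far as we know, global equations have been available only in the following two situations.

**Theorem 1.1.** (Lempert–Patyi [LP], [P2, Thm. 1.4], with [P3]) *In a Banach space with a Schauder basis, every closed direct submanifold of a pseudoconvex open set $\Omega$ is the zero set of a holomorphic map from $\Omega$ to a Banach space.*

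**Theorem 1.2.** (Patyi [P1, Thm. 14.4], with [P3]) *The same holds for the zero set of a global section of a holomorphic Banach vector bundle over $\Omega$, and so for a hypersurface.*

Neither theorem covers general singular sets of codimension two or more. Our main result does, and it shows that general analytic sets behave differently.

**Theorem 1.3.** *(a) Let $X$ be a separable Banach space with the bounded approximation property, $\Omega\subset X$ pseudoconvex open, and $A\subset\Omega$ finitely defined. There is an $f\in\mathcal O(\Omega,\ell_2)$ with $A=f^{-1}(0)$ and $\ker df(x)=T_xA$ at every regular point $x$ of $A$.*

*(b) Let $X$ be an infinite dimensional Banach space with a Schauder basis. There are an analytic set $A\subset X$, which is a countable union of affine lines, and a point $x\notin A$ such that every entire function vanishing on $A$ vanishes at $x$.*

In (a), at a regular point of codimension $p$ some $p$ components of $f$ have independent differentials, so they generate the ideal of $A$. Thus Theorem A holds for the ideal sheaf of $A$ away from the singular locus.

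The proof of (a) uses no coherence theorem. We attach to each point a small polydisc that meets $A$ in finitely many points (§6). The resulting zero-cycles map $\Omega$, locally, to symmetric products of $\mathbb C^p$. Resolutions pulled back from these finite dimensional varieties need not be exact, but they can be glued (§§3 and 5). After adding a trivial bundle of infinite rank, their initial terms give a section of a Hilbert bundle, and that bundle is trivial by [P1] (§4). Applications are in §9.

## 2. BACKGROUND.

This section states the results that we quote.

All Banach spaces are complex. We give $\mathbb C^p$ the maximum norm $|\cdot|$, write $\Delta^p$ for its open unit ball, and put $t^n=(t_1^n,\dots,t_p^n)$. An open set is pseudoconvex if its finite dimensional affine slices are. It may be empty or disconnected.

**Theorem 2.1.** (Patyi) *Let $X$ have a Schauder basis, and let $V\subset X$ be pseudoconvex open.*

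*(a) [P3, Thm. 1.1] For each locally upper bounded $u:V\to\mathbb R$ there is a continuous plurisubharmonic $\psi>u$.*

*(b) [P1, Thm. 1.3(c)] $H^1(V,\mathcal O^E)=0$ for every holomorphic Banach vector bundle $E\to V$.*

*(c) [P1, Thm. 1.3(d),(e)] Such an $E$ is holomorphically trivial if it is continuously trivial, or if its fiber is $\ell_2$.*

In [P1] statement (a) is a hypothesis. For unconditional bases, (a) and (b) are due to Lempert [L1, L2].

A finitely defined set has *pure codimension $p$* if its regular points of codimension $p$ are dense in it. The next theorem collects the local decomposition and parametrization theorems.

**Theorem 2.2.** (Ramis [R, Ch. II]; see also [C]) *Let $A$ be a finitely defined subset of an open set in a Banach space.*

*(a) Let $A_p$ be the closure of the set of regular points of codimension $p$. The $A_p$ are finitely defined, form a locally finite family, and have union $A$. If $B$ is finitely defined, then so is the closure of $A\setminus B$.*

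*(b) If $A$ has pure codimension $p$, then each $x\in A$ is isolated in the intersection of $A$ with some affine $p$-plane.*

*(c) Suppose that $A$ has pure codimension $p$ in an open subset of $Y\times\mathbb C^p$, and that $(y_0,0)$ is isolated in $A\cap(\{y_0\}\times\mathbb C^p)$. For all small $r>0$ there is a ball $U$ about $y_0$ such that $A\cap(U\times\{|t|\le r\})$ lies in $U\times\{|t|<r\}$ and is a branched covering of $U$. That is, off a hypersurface of $U$ it is a $d$-sheeted covering by local holomorphic graphs, and this part is dense in it.*

In (c), the symmetric polynomials in the $d$ sheets are bounded, so they extend holomorphically to $U$.

## 3. AMALGAMATION.

Here we glue finite free resolutions over two pseudoconvex sets.

In §§3–6, $X$ has a Schauder basis and $\Omega\subset X$ is pseudoconvex open. The letters $V,W$, with or without indices, denote pseudoconvex open subsets of $\Omega$. Differentials of complexes lower the degree.

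An *MV complex* $C$ over $W$ assigns to each $V\subset W$ a complex $C(V)$ of $\mathcal O(V)$-modules, possibly unbounded. It comes with transitive restriction maps, compatible with restriction of functions. We require that
$$0\to C(V)\to C(V')\oplus C(V'')\to C(V'\cap V'')\to0\tag{3.1}$$
be exact whenever $V=V'\cup V''$, all three sets being pseudoconvex.

If $P$ is a complex of finite free $\mathcal O(W)$-modules, then $P(V)=\mathcal O(V)\otimes_{\mathcal O(W)}P$ is an MV complex by Theorem 2.1(b). The cone of a morphism of MV complexes is again an MV complex.

A *model* of $C$ over $W$ is such a $P$, zero in negative degrees, together with a chain map $P\to C(W)$ that induces a quasi-isomorphism $P(V)\to C(V)$ for every $V\subset W$. Models restrict to smaller sets. We shall use the standard fact that a chain map from such a $P$ lifts, up to homotopy, through any quasi-isomorphism.

**Proposition 3.1.** *Let $\xi',\xi''$ be finite rows of elements of an $\mathcal O(V)$-module, generating the same submodule. There is an invertible holomorphic matrix $g$ on $V$, homotopic to $1$, with $(\xi',0)g=(0,\xi'')$.*

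*Proof.* Write $\xi'=\xi''a$ and $\xi''=\xi'b$, and take
$$g=\begin{pmatrix}1&b\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-a&1\end{pmatrix}.$$
Scaling $a$ and $b$ to zero gives the homotopy. ∎

**Proposition 3.2.** *If $V=V'\cup V''$ and $C$ has models over $V'$ and $V''$, then it has a model over $V$.*

*Proof.* Call $V_1$ *small* if it lies in $V'$ or in $V''$. We construct a complex $P$ and a chain map $\varphi:P\to C(V)$ one degree at a time.

Suppose that $P_0,\dots,P_{k-1}$ are constructed, and that the cone $D$ of $\varphi$ satisfies
$$H_j(D(V_1))=0\quad\text{for all }j<k\text{ and all small }V_1.\tag{3.2}$$
For $k=0$ this holds with $P=0$ and $D=C$.

Lift $\varphi|V'$, up to homotopy, to a model of $C$ over $V'$. By the five lemma, the cone $P'$ of the lift is a model of $D$ over $V'$. By (3.2), $P'$ is exact below degree $k$. It is therefore the direct sum of a contractible complex and a complex of finite projective modules in degrees $\ge k$. Hence $H_k(P')$ is finitely generated, and its formation commutes with base change.

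So there is a finite row $\xi'$ in $H_k(D(V'))$ whose restriction generates $H_k(D(V_1))$ for every $V_1\subset V'$. Choose $\xi''$ likewise over $V''$. Proposition 3.1 gives a matrix $g$ on $V'\cap V''$ with $(\xi',0)g=(0,\xi'')$.

As $g$ is null homotopic, the bundle over $V$ with transition matrix $g$ is continuously trivial. By Theorem 2.1(c) there are invertible holomorphic matrices $g'$ on $V'$ and $g''$ on $V''$ with $g'=gg''$ on the intersection. The rows $(\xi',0)g'$ and $(0,\xi'')g''$ then agree there. By the long exact sequence of (3.1), they are the restrictions of a row $\xi$ in $H_k(D(V))$. This row generates $H_k(D(V_1))$ for all small $V_1$.

The cone has terms $D_j=P_{j-1}\oplus C_j$ and differential $(u,c)\mapsto(-du,\varphi u+dc)$. Represent each entry of $\xi$ by a cycle $(u,c)$. Give $P_k$ one free generator $e$ for each entry, with $de=-u$ and $\varphi e=c$. This kills the classes $\xi$ and leaves the homology below degree $k$ unchanged. Thus (3.2) holds with $k+1$ in place of $k$.

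The cone of the completed map is acyclic over all small sets. Applying (3.1) to $V_1\cap V'$ and $V_1\cap V''$, we see that it is acyclic over every $V_1\subset V$. ∎

## 4. EXHAUSTION AND GLOBAL GENERATORS.

This section passes from local models to global functions. Let $C$ be an MV complex over $\Omega$ that has a model over a neighborhood of each point.

**Proposition 4.1.** *There are pseudoconvex open sets $W_1\subset W_2\subset\cdots$ with union $\Omega$ such that $C$ has a model over each $W_N$.*

*Proof.* We use a variant of the exhaustion in [L2]. Let $\pi_N$ be the basis projections. After an equivalent renorming, $\|x-\pi_Nx\|$ decreases with $N$.

Let $\rho(x)$ be the supremum of the $r\le1$ such that $B(x,r)\subset\Omega$ and $C$ has a model over $B(x,r)$. This function is positive and continuous. Theorem 2.1(a) gives a continuous $\alpha$ with $0<\alpha<\rho/5$ and $-\log\alpha$ plurisubharmonic. Put
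$$W_N=\{x\in\Omega:\ \|x\|<N,\quad \alpha(x)>1/N,\quad \|x-\pi_Nx\|<\alpha(x)\}.$$
Each condition defines a sublevel set of a plurisubharmonic function, so $W_N$ is pseudoconvex. The $W_N$ increase to $\Omega$.

For an open rectangular box $Q\subset\pi_NX\cong\mathbb R^{2N}$, the set $W_N(Q)=W_N\cap\pi_N^{-1}Q$ is pseudoconvex. Suppose that it is nonempty and that $Q$ has diameter less than $1/N$ in the norm of $X$. Choose $x\in W_N(Q)$ with $2\alpha(x)>\sup_{W_N(Q)}\alpha$. Every $y\in W_N(Q)$ satisfies
$$\|y-x\|<1/N+\alpha(y)+\alpha(x)<4\alpha(x).$$
Hence $C$ has a model over $W_N(Q)$.

Take a box containing the bounded set $\pi_NW_N$. Finitely many successive divisions into two overlapping boxes reduce it to boxes of diameter less than $1/N$. Proposition 3.2 reassembles the corresponding models into one over $W_N$. ∎

**Theorem 4.2.** *Let $\varepsilon:H_0(C(V))\to\mathcal O(V)$ be $\mathcal O(V)$-linear maps compatible with restriction, and let $J$ be the ideal sheaf generated by their images. There is an $F\in\mathcal O(\Omega,\ell_2)$ whose components are sections of $J$ and generate every stalk of $J$.*

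*Proof.* A model over $W_N$ provides a finite row $\xi_N$ that generates $H_0(C(V))$ for all $V\subset W_N$. The row $s_N=\varepsilon(\xi_N)$, of length $n_N$ say, generates $J|W_N$. Moreover, $s_N$ and $s_{N+1}|W_N$ generate the same ideal of the ring $\mathcal O(W_N)$.

Append infinitely many zeros to $s_N$ to obtain $\hat s_N\in\mathcal O(W_N,\ell_2^*)$. Take the matrix of Proposition 3.1, follow it by a permutation, and extend it by the identity. This gives
$$g_N\in\mathcal O(W_N,\mathrm{GL}(\ell_2)),\qquad \hat s_Ng_N=\hat s_{N+1}\ \text{ on }W_N.$$

The products $g_Mg_{M+1}\cdots g_{N-1}$ on $W_M=W_M\cap W_N$, $M<N$, form a cocycle. It defines a holomorphic Hilbert bundle on $\Omega$, which is trivial by Theorem 2.1(c). So there are $h_N\in\mathcal O(W_N,\mathrm{GL}(\ell_2))$ with $h_N=g_Nh_{N+1}$ on $W_N$. The maps $\hat s_Nh_N$ agree on overlaps and define $F\in\mathcal O(\Omega,\ell_2^*)$.

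On $W_N$ each component of $F$ is a holomorphic combination of the entries of $s_N$. At any $x\in W_N$, the first $n_N$ rows of $h_N(x)$ have a nonzero minor of order $n_N$. Hence near $x$ the entries of $s_N$ are combinations of $n_N$ components of $F$. Finally identify $\ell_2^*$ with $\ell_2$ by coordinates. ∎

## 5. ZERO-CYCLES.

We now construct an MV complex from a holomorphic family of zero-cycles.

Let $T$ be the disjoint union of the spaces $\mathbb C^p$, $p\ge1$. Its *origins* are the zero vectors of these spaces. A *cycle* is a finite sum of points of $T$, with repetitions allowed. Its degree is the sequence $d=(d_p)$ that counts its points in each $\mathbb C^p$.

The cycles of degree $d$ form the reduced affine variety $S_d=\prod_p\mathrm{Sym}^{d_p}\mathbb C^p$. Addition $S_d\times S_e\to S_{d+e}$ is a morphism, and it is locally biholomorphic at pairs with disjoint supports. Let $M_d\subset\mathbb C[S_d]$ be the ideal of the subvariety of cycles that contain an origin. If $d=0$, then $S_d$ is a point and $M_d=\mathbb C$.

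A *cycle atlas* on $\Omega$ consists of a countable covering by balls $U_i\subset\Omega$, numbers $r_i>0$, and holomorphic maps $\Psi_i:U_i\to S_{d(i)}$ with these two properties.

1. The cycle $\Psi_i(x)$ lies in $\{|t|<r_i\}$.
2. If $r_i\le r_j$ and $x\in U_i\cap U_j$, then $\Psi_j(x)=\Psi_i(x)+\Psi_{ij}(x)$, where $\Psi_{ij}(x)$ lies in $\{|t|>r_i\}$.

The maps $\Psi_{ij}$ are then holomorphic. The purpose of this section is the following theorem.

**Theorem 5.1.** *For any cycle atlas there is an $F\in\mathcal O(\Omega,\ell_2)$ whose components generate, at each $x\in U_i$, the same ideal as the germs $\phi\circ\Psi_i$, $\phi\in M_{d(i)}$. In particular, $F(x)=0$ if and only if $\Psi_i(x)$ contains an origin.*

Order the indices totally so that $i<j$ implies $r_i\le r_j$. For $\sigma=\{i_0<\dots<i_q\}$ with $U_\sigma=\bigcap_{i\in\sigma}U_i\ne\emptyset$, put
$$S_\sigma=S_{d(i_0)}\times S_{d(i_1)-d(i_0)}\times\dots\times S_{d(i_q)-d(i_{q-1})},\qquad R_\sigma=\mathbb C[S_\sigma].$$
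By taking partial sums, regard a point of $S_\sigma$ as an increasing chain of cycles indexed by $\sigma$. Let $M_\sigma\subset R_\sigma$ be the ideal of those chains whose smallest member contains an origin.

For $\sigma\subset\tau$, forgetting members of a chain is a morphism $S_\tau\to S_\sigma$. It induces a homomorphism $R_\sigma\to R_\tau$ that carries $M_\sigma$ into $M_\tau$. These homomorphisms are transitive.

The chain $(\Psi_i(x))_{i\in\sigma}$ defines a holomorphic map $\Psi_\sigma:U_\sigma\to S_\sigma$, compatible with forgetting. Through it, $\mathcal O(V)$ is an $R_\sigma$-algebra for $V\subset U_\sigma$. Let $\mathbb C_x$ denote $\mathbb C$ with the module structure given by evaluation at $\Psi_\sigma(x)$.

**Proposition 5.2.** *For $\sigma\subset\tau$ and $x\in U_\tau$, the natural maps*
$$\mathrm{Tor}_k^{R_\sigma}(\mathbb C_x,M_\sigma)\to\mathrm{Tor}_k^{R_\tau}(\mathbb C_x,M_\tau),\qquad k\ge0,$$
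*are isomorphisms.*

*Proof.* Let $Z$ be the part of $\Psi_i(x)$ supported at the origins, and let $m$ be its degree. By property 2, $Z$ does not depend on $i\in\tau$.

To a chain near $\Psi_\sigma(x)$ assign the part of its smallest member that lies near the origins. This defines a holomorphic germ
$$\nu_\sigma:(S_\sigma,\Psi_\sigma(x))\to(S_m,Z).$$
Define $\nu_\tau$ in the same way. It equals the forgetful map followed by $\nu_\sigma$.

Since addition is locally biholomorphic at disjoint pairs, $\nu_\sigma$ is the projection from a product of $(S_m,Z)$ with a reduced germ. The zero set of $M_\sigma$ is the inverse image of the zero set of $M_m$.

Write $\mathcal R,\mathcal R_\sigma,\mathcal R_\tau$ for the analytic local rings of $S_m,S_\sigma,S_\tau$ at the points in question. Projections of products are flat. Products and analytifications of reduced spaces are reduced. Therefore $\mathcal R_\sigma$ is flat over $\mathcal R$, and
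$$M_\sigma\mathcal R_\sigma=M_m\mathcal R_\sigma\cong\mathcal R_\sigma\otimes_{\mathcal R}M_m\mathcal R.\tag{5.1}$$
The same holds for $\tau$. By flat base change, in
$$\mathrm{Tor}_k^{\mathcal R}(\mathbb C,M_m\mathcal R)\to\mathrm{Tor}_k^{\mathcal R_\sigma}(\mathbb C,M_\sigma\mathcal R_\sigma)\to\mathrm{Tor}_k^{\mathcal R_\tau}(\mathbb C,M_\tau\mathcal R_\tau)$$
the first map and the composite are isomorphisms. Hence so is the second map. It is the map in the statement, because analytic local rings are flat over the coordinate rings. ∎

To obtain maps that commute exactly, we use bar resolutions. Let $B_\sigma\to M_\sigma$ be the free $R_\sigma$-resolution with terms $R_\sigma\otimes R_\sigma^{\otimes k}\otimes M_\sigma$, the tensor products being algebraic and over $\mathbb C$. Put
$$K_\sigma(V)=\mathcal O(V\cap U_\sigma)\otimes_{R_\sigma}B_\sigma,$$
and put $K_\sigma=0$ if $U_\sigma=\emptyset$. Each $K_\sigma$ is an MV complex over $\Omega$ by Theorem 2.1(b). Functoriality of the bar resolution gives transitive morphisms $K_\sigma\to K_\tau$ for $\sigma\subset\tau$.

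**Proposition 5.3.** *If $\sigma\subset\tau$ and $V\subset U_\tau$, then $K_\sigma(V)\to K_\tau(V)$ is a quasi-isomorphism.*

*Proof.* The rings $R_\sigma,R_\tau$ are Noetherian. So up to homotopy equivalence we may replace $B_\sigma,B_\tau$ by resolutions with finitely generated free terms. The cone of our map becomes a complex
$$\cdots\to E_2\to E_1\to E_0\to0$$
of finite free $\mathcal O(V)$-modules. Regard it as a complex of trivial vector bundles. By Proposition 5.2 it is exact in every fiber.

Thus the kernel of $E_1\to E_0$ is a holomorphic subbundle, and $E_1\to E_0$ has a holomorphic right inverse by Theorem 2.1(b). The same argument applies to the surjection of $E_2$ onto this kernel, and so on. The complex is therefore split exact. ∎

*Proof of Theorem 5.1.* Form the total Čech complex
$$C_k(V)=\prod_{q\ge0}\ \prod_{\#\sigma=q+1}K_{\sigma,k+q}(V).$$
Its differential is the alternating Čech differential plus $(-1)^q$ times the differential of $K_\sigma$. Products preserve exactness, so $C$ is an MV complex.

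We claim that for $V\subset U_i$ the projection $C(V)\to K_{\{i\}}(V)$ is a quasi-isomorphism. The factors of its kernel come in pairs $(\sigma,\sigma\cup\{i\})$, where $\sigma\ne\emptyset$ and $i\notin\sigma$. The pairs with $\#\sigma\ge n$ form a subcomplex $G^n$, and the kernel is $G^1$.

The quotient $G^n/G^{n+1}$ is a product of shifted cones of the maps $K_\sigma(V)\to K_{\sigma\cup\{i\}}(V)$. These cones are acyclic by Proposition 5.3, applied to $V\cap U_\sigma$. Hence $G^1=\varprojlim G^1/G^n$ is the limit of a surjective tower of acyclic complexes, and is acyclic. This proves the claim.

A resolution of $M_{d(i)}$ by finite free modules gives a model of $K_{\{i\}}$ over $U_i$. Lift it up to homotopy through $C(U_i)\to K_{\{i\}}(U_i)$. By the claim, the lift is a model of $C$ over $U_i$.

The maps
$$K_{\sigma,0}(V)\to\mathcal O(V\cap U_\sigma),\qquad h\otimes\phi\mapsto h\cdot(\phi\circ\Psi_\sigma),$$
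define a chain map from $C(V)$ to the Čech complex of $\mathcal O$ for the covering $(V\cap U_i)$. On $H_0$ this is a map $\varepsilon:H_0(C(V))\to\mathcal O(V)$. For $V\subset U_i$, the claim shows that its image is the ideal generated by the $\phi\circ\Psi_i$, $\phi\in M_{d(i)}$. Theorem 4.2 now gives $F$. ∎

## 6. TRANSVERSAL POLYDISCS.

In this section we find polydiscs that meet a given set in isolated points. Parallel planes are not enough, since a compactness argument cannot select one direction that works at all points. We use a lacunary series instead.

**Proposition 6.1.** *Let $H$ be a holomorphic map from a neighborhood of $\overline{\Delta^p}$ to $\mathbb C^p$, with $|H(s)-s^n|<1/4$ on $\overline{\Delta^p}$. Put $D=n^p$. For each $0<\theta\le1$ there is a $\rho\in(0,\theta)$ such that*
$$|H(s)|\ge\kappa\theta^D\quad\text{for }|s|=\rho,$$
*where $\kappa=2^{-D-2}(2pD+2)^{-D}$.*

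*Proof.* By Rouché's theorem, for $|w|<1/2$ the equation $H(s)=w$ has $D$ solutions $s^{(1)}(w),\dots,s^{(D)}(w)$ in $\Delta^p$, counted with multiplicity. The functions
$$\chi_k(w,z)=\prod_{l=1}^D\bigl(z-s_k^{(l)}(w)\bigr),\qquad k=1,\dots,p,$$
are holomorphic in $w$ and bounded by $2^D$ for $|z|\le1$. If $s\in\Delta^p$ and $|H(s)|<1/2$, then $\chi_k(H(s),s_k)=0$. The Schwarz lemma gives
$$|\chi_k(0,s_k)|\le2^{D+2}|H(s)|.$$

Choose $\rho\in(0,\theta)$ at distance at least $\theta/(2pD+2)$ from the $pD$ numbers $|s_k^{(l)}(0)|$. If $|s|=\rho$, then $|s_k|=\rho$ for some $k$, and so $|\chi_k(0,s_k)|\ge(\theta/(2pD+2))^D$. This gives the estimate when $|H(s)|<1/2$. Otherwise it is trivial. ∎

**Proposition 6.2.** *Let $A\subset\Omega$ be finitely defined, nonempty, and of pure codimension $p\ge1$. There are a holomorphic map $c:\Delta\times\Delta^p\to X$ and a locally bounded $u:\Omega\to[0,\infty)$, zero off $A$, with the following properties.*

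*(a) $\|c(\mu,t)\|\le|t|$ for $|\mu|\le1/2$.*

*(b) If $x\in A$ and $0<|\mu|<e^{-u(x)}$, then $0$ is isolated in $\{t:x+c(\mu,t)\in A\}$.*

*(c) If $\Lambda:X\to\mathbb C^p$ is continuous, linear and onto, then $\Lambda\,\partial_tc(\mu,0)$ is invertible for all $\mu$ outside a discrete subset of $\Delta$.*

*Proof.* **Local equations.** Let $a\in A$. By Theorem 2.2(b),(c), near $a$ the set $A$ is a branched covering in suitable affine coordinates $(y,z)\in Y\times\mathbb C^p$ centered at $a$. We may assume that its fiber over $y=0$ is $\{0\}$. Let it have $n$ sheets $z^{(l)}(y)$, and put
$$\Phi_k(y,z)=\prod_l\bigl(z_k-z_k^{(l)}(y)\bigr).$$
Then $\Phi=(\Phi_1,\dots,\Phi_p)$ is holomorphic near $a$, vanishes on $A$, and satisfies $\Phi(0,z)=z^n$.

Rescale $z$ and $\Phi$, and use compactness of a closed polydisc. We obtain a linear map $L:\mathbb C^p\to X$ with $\|L\|\le1$ and an $\eta>0$ with the following properties. The convex set
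$$G=\{a+Lz+w:\ |z|<2,\ \|w\|<3\eta\}$$
lies in $\Omega$. The map $\Phi$ is holomorphic and Lipschitz on $G$ and vanishes on $A\cap G$. For such $z$ and $w$,
$$|\Phi(a+Lz+w)-z^n|<1/4.\tag{6.1}$$
Choose data $(a_j,L_j,\eta_j,n_j,\Phi_j,G_j)$ of this kind, $j\ge1$, such that the balls $B(a_j,\eta_j)$ cover $A$.

**The series.** Choose an entire curve $v:\mathbb C\to X$ whose Taylor coefficients span a dense subspace. Put
$$L_0(\mu)t=\sum_{k=1}^pt_k\,v^{(k-1)}(\mu),$$
and scale $v$ so that $\|L_0(\mu)\|\le1$ for $|\mu|\le1$.

Let $b_0=m_0=1$. Choose positive integers $b_1,m_1,b_2,m_2,\dots$, in this order, so that the $b_j$ increase strictly, the ratios $l_j=b_j/m_j$ decrease strictly for $j\ge0$, and
$$b_{j+1}>D_j:=(n_jm_j)^p\qquad(j\ge1).\tag{6.2}$$
Define
$$c(\mu,t)=\mu L_0(\mu)t+\sum_{j\ge1}\mu^{b_j}L_j\bigl(t^{m_j}\bigr).$$
The series converges on $\Delta\times\Delta^p$, and (a) holds.

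For $j\ge1$ we have $m_j\ge2$, so $\partial_tc(\mu,0)=\mu L_0(\mu)$. The determinant of $\Lambda L_0(\mu)$ is the Wronskian of the components of $\Lambda v$. These are linearly independent entire functions, so the Wronskian is not identically zero. This proves (c).

**Isolated intersections.** Fix $j\ge1$, and let $x\in B(a_j,\eta_j)$. Below, $\mu\ne0$ is small, with a bound that depends only on $j$.

Let $c_j$ be the sum of the terms of $c$ with indices $0,\dots,j$. Choose $\lambda$ with $\lambda^{m_j}=\mu^{b_j}$. Then $|\mu|\le|\lambda|=|\mu|^{l_j}<1$, and
$$c_j(\mu,s/\lambda)=L_j\bigl(s^{m_j}\bigr)+\sum_{i<j}\mu^{b_i}\lambda^{-m_i}L_i\bigl(s^{m_i}\bigr).$$
The coefficients in the last sum have modulus $|\mu|^{m_i(l_i-l_j)}$, which tends to $0$ with $\mu$. So this sum has norm less than $\eta_j$ on a neighborhood of $\overline{\Delta^p}$.

By (6.1), Proposition 6.1 applies to $H(s)=\Phi_j(x+c_j(\mu,s/\lambda))$, with $n=n_jm_j$ and $\theta=|\lambda|$. In the variable $t=s/\lambda$ it gives a $\rho\in(0,1)$ such that
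$$|\Phi_j(x+c_j(\mu,t))|\ge\kappa_j|\mu|^{D_j}\quad\text{for }|t|=\rho,\tag{6.3}$$
where $\kappa_j>0$ depends only on $j$.

On $\Delta^p$ we have $\|c-c_j\|\le2|\mu|^{b_{j+1}}<\eta_j$. Hence $x+c(\mu,t)\in G_j$ there. Since $\Phi_j$ is Lipschitz, (6.2) and (6.3) show that $\Phi_j(x+c(\mu,t))\ne0$ for $|t|=\rho$ once $\mu$ is small. The zeros of this map in $\{|t|<\rho\}$ form a compact analytic set, which is finite.

Thus there is a $\delta_j\in(0,1/2)$ such that the conclusion of (b) holds for $x\in A\cap B(a_j,\eta_j)$ and $0<|\mu|<\delta_j$. For $x\in A$ put $u(x)=-\log\delta_j$, where $j$ is the first index with $x\in B(a_j,\eta_j)$. Put $u=0$ off $A$. Since $A$ is closed in $\Omega$, the function $u$ is locally bounded. ∎

## 7. THE PROOF OF THEOREM 1.3(a).

We combine Theorem 5.1 with Proposition 6.2, and then remove the parameter $\mu$.

By Pełczyński's theorem [Pe], a separable Banach space with the bounded approximation property is complemented in a space $X\oplus Y$ with a Schauder basis. A solution for $A\times Y\subset\Omega\times Y$ restricts to a solution for $A$. So we assume that $X$ has a Schauder basis. On components of $\Omega$ contained in $A$ we take $f=0$, and we discard these components. Then $A=\bigcup_{p\ge1}A_p$ as in Theorem 2.2(a).

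For each nonempty $A_p$, take a map $c_p$ and a function $u_p$ from Proposition 6.2. The sum $\sum u_p$ is locally finite. Theorem 2.1(a) gives a continuous plurisubharmonic $\psi>\log2+\sum u_p$. The set
$$\Omega'=\{(x,\mu)\in\Omega\times\mathbb C:\ 0<|\mu|<e^{-\psi(x)}\}$$
is pseudoconvex in $X\times\mathbb C$. Put
$$\tilde A_p=\{(x,\mu,t)\in\Omega'\times\Delta^p:\ x+c_p(\mu,t)\in A_p\}.$$
The map $(x,\mu,t)\mapsto(x+c_p(\mu,t),\mu,t)$ is an automorphism of $X\times\Delta\times\Delta^p$. So $\tilde A_p$ is finitely defined and of pure codimension $p$ in the open set where $x+c_p(\mu,t)\in\Omega$.

**A cycle atlas on $\Omega'$.** Fix $w_0=(x_0,\mu_0)\in\Omega'$. Some ball about $x_0$ meets only the finitely many $A_p$ that contain $x_0$. By Proposition 6.2(a), the other $\tilde A_p$ have no points with $(x,\mu)$ near $w_0$ and $|t|$ small, uniformly in $p$.

If $x_0\in A_p$, then $(w_0,0)$ is isolated in its fiber of $\tilde A_p$, by Proposition 6.2(b). Apply Theorem 2.2(c) to these finitely many sets with a common small $r$, and add up the sheets. We get a ball $U$ about $w_0$ and a holomorphic map $\Psi:U\to S_d$ such that:

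- the support of $\Psi(w)$ is the union over $p$ of the sets $\{t\in\mathbb C^p:|t|\le r,\ (w,t)\in\tilde A_p\}$;
- this support lies in $\{|t|<r\}$;
- all multiplicities equal one for $w$ in a dense open subset of $U$.

Take a countable subcovering by such balls, with data $(U_i,r_i,\Psi_i)$. Let $r_i\le r_j$ and $w\in U_i\cap U_j$. Then $\Psi_j(w)$ has no point on $\{|t|=r_i\}$. Its part in $\{|t|<r_i\}$ depends continuously on $w$ and has the same support as $\Psi_i(w)$. These two cycles agree on the dense set where both have multiplicities one, hence everywhere. So the data form a cycle atlas.

Since $c_p(\mu,0)=0$, the cycle $\Psi_i(x,\mu)$ contains an origin exactly when $x\in A$. Theorem 5.1 gives $F\in\mathcal O(\Omega',\ell_2)$ with
$$F(x,\mu)=0\iff x\in A.\tag{7.1}$$

**Removing $\mu$.** Expand $F$ in a Laurent series,
$$F(x,\mu)=\sum_{k\in\mathbb Z}f_k(x)\mu^k,\qquad f_k\in\mathcal O(\Omega,\ell_2).$$
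Cauchy's formula on a small circle shows that each point of $\Omega$ has a neighborhood on which $\|f_k\|\le Kr^{-k}$ for all $k\in\mathbb Z$, with constants $K,r>0$. Therefore
$$f=(2^{-k^2}f_k)_{k\in\mathbb Z}$$
is a holomorphic map from $\Omega$ to $\ell_2(\mathbb Z;\ell_2)\cong\ell_2$. By (7.1), $f^{-1}(0)=A$.

**Regular points.** Let $x_0$ be regular of codimension $p$, and let $\Phi$ be a submersion defining $A$ near $x_0$. No $A_q$ with $q\ne p$ contains $x_0$. By Proposition 6.2(c) there is a $w_0=(x_0,\mu_0)\in\Omega'$ for which $d\Phi(x_0)\,\partial_tc_p(\mu_0,0)$ is invertible.

By the implicit function theorem, $\tilde A_p$ is a graph $t=\gamma(x,\mu)$ near $(w_0,0)$, and
$$\ker d_x\gamma(w_0)=\ker d\Phi(x_0)=T_{x_0}A.$$
For $w$ near $w_0$, the part of $\Psi_i(w)$ near the origins is thus the single point $\gamma(w)$. It has multiplicity one, as this holds for a dense set of $w$.

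In (5.1) we now have $S_m=\mathbb C^p$ and $M_m=(t_1,\dots,t_p)$. So by Theorem 5.1 the components of $F$ generate the ideal $(\gamma_1,\dots,\gamma_p)$ at $w_0$. It follows that $\ker d_xF(w_0)\subset T_{x_0}A$.

If $df(x_0)\xi=0$, then $df_k(x_0)\xi=0$ for all $k$. Hence $d_xF(w_0)\xi=0$, and $\xi\in T_{x_0}A$. The reverse inclusion holds because $f$ vanishes on $A$. ∎

## 8. THE PROOF OF THEOREM 1.3(b).

The example rests on a finite form of the transcendence of $g(\zeta)=\exp(1/(1-\zeta))$. Put $g_m=2^{-m}g$.

**Proposition 8.1.** *For each $m\ge1$ there is a finite set $Z_m\subset(0,1/2]$ with this property. If $a_0,\dots,a_m$ are holomorphic and bounded by $m$ on $\{|\zeta|<2\}$, and $\sum_ja_jg_m^j$ vanishes on $Z_m$, then $|a_j|<1/m$ on $\overline\Delta$ for all $j$.*

*Proof.* Suppose that each of the sets $\{1/2,1/3,\dots,1/k\}$ fails. Let $k\to\infty$. Montel's theorem gives functions $a_j$ holomorphic on $\{|\zeta|<2\}$, not all zero, such that $\sum a_jg_m^j$ vanishes at every $1/k$, $k\ge2$. Hence this sum vanishes on $\Delta$.

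Let $j$ be the largest index with $a_j\not\equiv0$. Division by $g_m^j$ gives $a_j(\zeta)=O(1/g(\zeta))$ as $\zeta$ increases to $1$ along the real axis. So $a_j$ vanishes to infinite order at $1$, a contradiction. ∎

*Proof of Theorem 1.3(b).* Label a normalized basis of $X$ as $e_*,e_0,e_1,\dots$. Let $\zeta,x_0,x_1,\dots$ be its coordinate functionals, which are uniformly bounded. Put
$$A=\mathbb Ce_*\ \cup\ \bigcup_{m\ge1}\ \bigcup_{z\in Z_m}\bigl(ze_*+\mathbb C(e_m+g_m(z)e_0)\bigr).$$
Note that $e_0\notin A$.

Let $B_m(\zeta)=\prod_{z\in Z_m}\frac{\zeta-z}{2}$, so that $|B_m|\le1$ on $\Delta$. Over $|\zeta|<1$ the set $A$ is given by the equations
$$x_0=\sum_{m\ge1}g_m(\zeta)x_m,\qquad 2^{-m}B_m(\zeta)x_m=0\quad(m\ge1),\qquad 2^{-m-n}x_mx_n=0\quad(1\le m<n).$$
Together they define a holomorphic map into $\ell_2$. Over $|\zeta|>1/2$ the set $A$ is given by $2^{-m}x_m=0$, $m\ge0$. Thus $A$ is analytic in $X$.

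Let $f\in\mathcal O(X)$ vanish on $A$. For $y$ in the closed span of $e_0,e_1,\dots$, expand
$$f(\zeta e_*+y)=\sum_{k\ge0}f_k(\zeta,y),$$
where $f_k$ is homogeneous of degree $k$ in $y$. Since $A$ is invariant under scaling of $y$, each $f_k$ vanishes on $A$. By compactness, $|f|\le K$ on $\{|\zeta|\le2,\ \|y\|\le r\}$ for some $K,r>0$.

Fix $k$ and write
$$f_k(\zeta,e_m+we_0)=\sum_{j=0}^ka_{mj}(\zeta)w^j.$$
Cauchy's estimates give $|a_{mj}|\le K(2/r)^k$ for $|\zeta|<2$, independently of $m$. The sum $\sum_ja_{mj}g_m^j$ vanishes on $Z_m$, and its top coefficient is $a_{mk}(\zeta)=f_k(\zeta,e_0)$.

For all large $m$, Proposition 8.1 gives $|f_k(0,e_0)|<1/m$. Hence $f_k(0,e_0)=0$ for every $k$, and $f(e_0)=0$. ∎

## 9. APPLICATIONS.

We draw three consequences. Throughout, $X,\Omega,A,f$ are as in Theorem 1.3(a).

**Theorem 9.1.** *Every open $G\subset\Omega$ containing $A$ contains a pseudoconvex open neighborhood of $A$.*

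*Proof.* The function equal to $-\log\|f\|$ on $\Omega\setminus G$ and to $0$ on $G$ is locally upper bounded. Let $\psi$ be a continuous plurisubharmonic majorant. It exists by Theorem 2.1(a), applied to the set $\Omega\times Y$ of §7. The set $\{\log\|f\|+\psi<0\}$ is pseudoconvex, contains $A$, and lies in $G$. ∎

Next, $A$ lies in a global complete intersection that agrees with it generically.

**Theorem 9.2.** *If $A$ has pure codimension $p$, there is a $g\in\mathcal O(\Omega,\mathbb C^p)$ vanishing on $A$ with the following property. Near each point of a dense open subset of $A$, the map $g$ is a submersion and $g^{-1}(0)=A$.*

*Proof.* Take a sequence of regular points $x_n$ that is dense in $A$. Each $df(x_n)$ has rank $p$. So the operators $\Lambda:\ell_2\to\mathbb C^p$ for which $\Lambda\,df(x_n)$ is onto form a dense open set. By Baire's theorem, some $\Lambda$ works for all $n$. Put $g=\Lambda f$. ∎

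Finally we solve the Poincaré problem on $A$. A *meromorphic function* on $A$ is a continuous function $h$ on a dense open set $A^\circ\subset A$ with the following local form. Near each point of $A$ there are holomorphic functions $a,b$ on an open $U\subset\Omega$ such that $b\ne0$ on a dense subset of $A\cap U$, and $bh=a$ on $A^\circ\cap U$.

**Theorem 9.3.** *For every meromorphic function $h$ on $A$ there are $u,v\in\mathcal O(\Omega)$ such that $v\ne0$ on a dense open subset of $A$ and $vh=u$ on $A^\circ$.*

*Proof.* Let $\Gamma$ be the closure in $\Omega\times\mathbb C^2$ of $\{(x,\xi,\eta):x\in A^\circ,\ \eta=h(x)\xi\}$. Over a set $U$ as above, $\Gamma$ is the closure of
$$\{x\in A,\ b\eta=a\xi\}\setminus\{b=0\}.$$
So it is finitely defined by Theorem 2.2(a). Let $F$ define $\Gamma$ as in Theorem 1.3(a). Differentiating $F(x,\xi,h(x)\xi)=0$ at $\xi=0$ gives
$$\partial_\xi F(x,0,0)+h(x)\,\partial_\eta F(x,0,0)=0,\qquad x\in A^\circ.$$

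For a dense set of $x\in A$, the point $x$ is regular and some local denominator $b$ is nonzero there. Then $(x,0,0)$ is a regular point of $\Gamma$, and the $\eta$-direction is not tangent to $\Gamma$. Hence $\partial_\eta F(x,0,0)\ne0$.

Choose a dense sequence of such points. By Baire's theorem, some $\Lambda\in\ell_2^*$ is nonzero on all the corresponding vectors $\partial_\eta F(x,0,0)$. Put $u(x)=-\Lambda\,\partial_\xi F(x,0,0)$ and $v(x)=\Lambda\,\partial_\eta F(x,0,0)$. ∎

## 10. DISCUSSION.

We close with remarks on the scope and the ancestry of the method.

The theory of cohesive sheaves [LP] requires exact local resolutions. Lempert showed that ideal sheaves of analytic sets need not have them [L4, Appendix]. Theorem 1.3(b) shows that global equations themselves can be missing. Our proof of (a) replaces the ideal sheaf by a smaller ideal with the same zeros, and it allows the local complexes to have higher homology. For this reason it does not give Theorem A for the full ideal sheaf at singular points. Nor does it give Theorem B for that sheaf, or holomorphic extension in Theorem 9.3.

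Theorem 1.3(a) passes to a complex Banach submanifold $M$ that is a holomorphic retract of a pseudoconvex open set in $X$. One pulls $A$ back by the retraction and restricts the resulting $f$ to $M$. When $X$ has a Schauder basis, this covers closed direct submanifolds of pseudoconvex open sets, by [P2, Thm. 1.4(f)] and [P3].

Several ingredients have classical antecedents. Proposition 3.1 is the matrix step in Cartan's amalgamation of generators. Building a complex by killing homology one degree at a time belongs to the theory of pseudo-coherent complexes in SGA 6 [I]. Stabilization by a trivial bundle of infinite rank is a form of the Eilenberg swindle; for analytic sheaves and bundles compare [Lt], [P1] and [LP]. Symmetric functions of the sheets of a branched covering underlie Whitney's canonical equations and Barlet's theory of cycles [B]. The high powers in §6 recall Nagata's proof of Noether normalization and Bishop's reduction of analytic polyhedra [Bi]. The steps that we believe to be new are the gluing of complexes pulled back from symmetric products in §5 and the uniformly transversal family of §6.
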